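\documentclass{amsart}
\usepackage{amsrefs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Ces\`aro operator minus identity]{A short computation of the norm of the Ces\`aro operator minus identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A short proof is given of Sinnamon's formula for the $\ell^p$ norm of the Ces\`aro operator minus identity, for all $1<p\le\infty$. The upper bounds on both sides of $p=2$ come from one estimate for a sum of Taylor remainders. When $p\le2$, the constant $1/(p-1)$ follows from it by the inequalities of H\"older and Minkowski, with no duality, interpolation or extremal problem. One family of test functions gives both lower bounds, and the norm of Hardy's averaging operator minus identity is obtained at the same time.
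\end{abstract}

\maketitle

For a sequence $x=(x_n)$, let $Cx$ be its sequence of Ces\`aro means,
\[
(Cx)_n=\frac1n\sum_{k=1}^nx_k.
\]
Brown, Halmos and Shields \cite{BHS} found that $C-I$ has norm $1$ on $\ell^2$, and Bennett \cite{GB}*{Problem 10.5} asked for its norm on $\ell^p$. Jameson \cite{J} settled $p=4/3$ and conjectured the value for $1<p\le2$. The complete answer is due to Sinnamon \cite{Si}:
\begin{equation}\label{main}
\|C-I\|_{\ell^p}=\begin{cases}1/(p-1),&1<p\le 2;\\ m_p^{-1/p},&2<p<\infty;\\ 2,&p=\infty,\end{cases}
\end{equation}
where $m_p=\min\{pt^{p-1}+(1-t)^p-t^p:0\le t\le\frac12\}$. This note gives a self-contained proof of (\ref{main}). The upper bounds are Theorems \ref{small} and \ref{large}, and equality is Theorem \ref{exact}.

The continuous counterpart of $C$ is Hardy's operator $Pu(s)=\frac1s\int_0^su$, acting on $L^p=L^p(0,\infty)$. The norm of $P-I$ was found for $1<p\le2$ by Ba\~nuelos and Janakiraman \cite{BJ}, with other proofs in \cite{BO} and \cite{V}, and for $p>2$ by Strzelecki \cite{S17}. We do not assume these results; they reappear in Corollary \ref{hardy}.

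The main simplification is in the range $1<p<2$. There the proof in \cite{Si} passes to the transpose of $C$, which needs a telescoping argument of its own. It then proves a pointwise inequality with a specially chosen multiplier for a dense set of exponents, and reaches the other exponents by the Riesz--Thorin theorem. A pointwise inequality of the same kind is the core of \cite{S17}. In both papers it requires a study of critical points and a comparison of $(p+1)^{p-1}$ with $(2p-1)(p-1)^{p-1}$. We avoid all of these steps by estimating a sum of Taylor remainders as a whole, instead of term by term. The tool is the H\"older estimate for second derivatives that is familiar from the $2$-uniform convexity of $L^p$; see \cite{BCL} and the appendix of \cite{Ca}. Its use for the present problem seems to be new. For $p>2$ our upper bound is the argument of \cite{J}, \cite{Si} and \cite{S17}, shortened so that no critical point has to be examined. For the lower bounds we use the test functions of \cite{S17} and \cite{Si}. Fatou's lemma then replaces both the Riemann sum estimates of \cite{Si} and its appeal to the sharp dual Hardy inequality.

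Scalars will be real. This loses nothing: an inequality $\|(C-I)x\|_p^p\le K^p\|x\|_p^p$ extends to complex $x$ on applying it to $\operatorname{Re}(e^{i\theta}x)$ and integrating over $0\le\theta\le2\pi$, and likewise for $P-I$.

Let $1<p<\infty$ and $\phi(t)=|t|^p$. The function $\phi$ is convex, and $\phi'$ is an indefinite integral of the locally integrable function $p(p-1)|t|^{p-2}$. For $a,b\in\mathbb R$, let $R(a,b)$ be the height of $\phi(a)$ above the tangent to $\phi$ at $a+b$. Integration by parts gives
\begin{equation}\label{taylor}
R(a,b)=\phi(a)-\phi(a+b)+b\phi'(a+b)=p(p-1)\int_0^1b^2|a+sb|^{p-2}s\,ds,
\end{equation}
where the integrand is read as $0$ if $b=0$.

Our first lemma restates the telescoping step in Elliott's proof of Hardy's inequality \cite{E}. The same step is used for $p>2$ in \cite{Si}.

\begin{lemma}\label{sum} Let $1<p<\infty$, let $x$ be a real sequence, and put $z=(C-I)x$. For every $N$,
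\[
\sum_{n=1}^NR(x_n,z_n)\le\sum_{n=1}^N|x_n|^p.
\]
\end{lemma}
\begin{proof} Write $y=Cx=x+z$ and $y_0=0$. From $x_n=ny_n-(n-1)y_{n-1}$ we get $z_n=(n-1)(y_{n-1}-y_n)$, so $z_n\phi'(y_n)\le(n-1)(\phi(y_{n-1})-\phi(y_n))$ by convexity. Hence
\[
R(x_n,z_n)\le|x_n|^p+(n-1)\phi(y_{n-1})-n\phi(y_n).
\]
When summed over $n\le N$, the last two terms telescope to $-N\phi(y_N)\le0$.
\end{proof}

For $p\le2$, the idea is that replacing the two sequences by their norms can only decrease the sum of the remainders.

\begin{theorem}\label{small} If $1<p\le2$, then $\|C-I\|_{\ell^p}\le1/(p-1)$.
\end{theorem}
\begin{proof} Let $z=(C-I)x$ and fix $N$. By homogeneity, it is enough to assume that $\sum_{n=1}^N|z_n|^p=1$ and to show that $a=(\sum_{n=1}^N|x_n|^p)^{1/p}$ is at least $p-1$. The sums below run over those $n\le N$ for which $z_n\ne0$.

For all but finitely many $s\in(0,1)$, the numbers $w_n=x_n+sz_n$ with these indices are non-zero, and H\"older's inequality gives
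\[
1=\sum\big(z_n^2|w_n|^{p-2}\big)^{p/2}\big(|w_n|^p\big)^{1-p/2}
\le\Big(\sum z_n^2|w_n|^{p-2}\Big)^{p/2}\Big(\sum|w_n|^p\Big)^{1-p/2}.
\]
By Minkowski's inequality, $\sum|w_n|^p\le(a+s)^p$. Therefore
\[
\sum z_n^2|x_n+sz_n|^{p-2}\ge(a+s)^{p-2}.
\]
Multiply by $p(p-1)s$ and integrate over $(0,1)$. By Lemma \ref{sum} and (\ref{taylor}),
\[
a^p\ge\sum R(x_n,z_n)\ge R(a,1)=a^p+(a+1)^{p-1}(p-1-a).
\]
Thus $a\ge p-1$.
\end{proof}

The term $(a+1)^{p-1}(p-1-a)$ is a multiple of Burkholder's function (see \cite{V}*{Section 3}) evaluated at the two norms. Only its sign was needed.

For $p>2$ the remainders may be estimated one at a time.

\begin{definition}\label{fp} For $1<p<\infty$ and $t\in\mathbb R$, put $f_p(t)=R(t-1,1)$.
\end{definition}

By (\ref{taylor}), $f_p$ is continuous and positive, and $f_p(t)=pt^{p-1}+|1-t|^p-t^p$ for $t\ge0$. In particular, its minimum on $[0,\frac12]$ is $m_p$.

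\begin{theorem}\label{large} If $2<p<\infty$, then $\|C-I\|_{\ell^p}\le m_p^{-1/p}$.
\end{theorem}
\begin{proof} If $t\le0$, then $|t-1+s|\ge1-s$ for $0\le s\le1$, so $f_p(t)\ge f_p(0)$ by (\ref{taylor}). If $t\ge\frac12$, the tangent to the convex function $v\mapsto v^{p/2}$ at $v=t^2$ gives $|1-t|^p-t^p\ge\frac p2t^{p-2}(1-2t)$, so
\[
f_p(t)\ge\tfrac p2t^{p-2}\ge p2^{1-p}=f_p(\tfrac12).
\]
Thus $f_p\ge m_p$ on all of $\mathbb R$. By (\ref{taylor}), $R(a,b)=|b|^pf_p(1+a/b)$ when $b\ne0$, so $R(a,b)\ge m_p|b|^p$ for all $a$ and $b$. Now apply Lemma \ref{sum} and let $N\to\infty$.
\end{proof}

Test functions are easier to compute with than test sequences. A routine discretization allows us to use them.

\begin{lemma}\label{fatou} If $1<p<\infty$, then $\|P-I\|_{L^p}\le\|C-I\|_{\ell^p}$.
\end{lemma}
\begin{proof} Write $K=\|C-I\|_{\ell^p}$. Given $u\in L^p$ and $h>0$, let $x_n$ be the mean of $u$ on $J_n=((n-1)h,nh]$, so that $(Cx)_n=Pu(nh)$. Let $g_h$ be the step function equal to $(Cx)_n-x_n$ on $J_n$. Since $h|x_n|^p\le\int_{J_n}|u|^p$ by H\"older's inequality,
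\[
\int_0^\infty|g_h|^p=h\|(C-I)x\|_p^p\le K^ph\|x\|_p^p\le K^p\int_0^\infty|u|^p.
\]
As $h\to0$, $g_h$ tends to $Pu-u$ at every point of continuity of $u$ and, more generally, at every Lebesgue point. Fatou's lemma gives $\|Pu-u\|_p\le K\|u\|_p$.
\end{proof}

\begin{theorem}\label{exact} Formula {\rm(\ref{main})} holds for $1<p\le\infty$.
\end{theorem}
\begin{proof} The absolute values of the entries in row $n$ of $C-I$ add up to $2(n-1)/n$, so $\|C-I\|_{\ell^\infty}=2$.

Now let $p<\infty$ and $0<t<p$. Take $u(s)=t$ for $s\le1$ and $u(s)=(t-1)s^{-1/t}$ for $s>1$. Then $Pu(s)=t$ for $s\le1$ and $Pu(s)=ts^{-1/t}$ for $s>1$, so
\[
\|Pu-u\|_p^p=\int_1^\infty s^{-p/t}\,ds=\frac t{p-t},\qquad
\|u\|_p^p=t^p+\frac{t|t-1|^p}{p-t}=\frac{tf_p(t)}{p-t}.
\]
Together with Lemma \ref{fatou}, this shows that
\begin{equation}\label{chain}
f_p(t)^{-1/p}\le\|P-I\|_{L^p}\le\|C-I\|_{\ell^p}
\end{equation}
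for $0<t<p$, and by continuity for $0\le t\le p$. If $p\le2$, choose $t=p$, for which $f_p(t)=(p-1)^p$. If $p>2$, choose $t\in[0,\frac12]$ with $f_p(t)=m_p$. The left side of (\ref{chain}) is then the upper bound of Theorem \ref{small} or Theorem \ref{large}, respectively.
\end{proof}

With these choices of $t$ both inequalities in (\ref{chain}) are equalities, so the continuous case has been proved as well.

\begin{corollary}\label{hardy} If $1<p<\infty$, then $\|P-I\|_{L^p}$ is also given by the right side of {\rm(\ref{main})}.
\end{corollary}

Although it was not needed above, there is a direct reason for the agreement of the two norms, which was found in \cite{Si} by comparing their values. Given $x\in\ell^p$, let $z=(C-I)x$ and let $u=x_n$ on $(n-1,n]$. On that interval $Pu(s)-u(s)=nz_n/s$, so $\|z\|_p\le\|Pu-u\|_p$, while $\|x\|_p=\|u\|_p$. This reverses the inequality of Lemma \ref{fatou} without computing either side.

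\end{document}
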